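\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\title[Kohnen's plus space]{A short proof of the theorem of Loke and
Savin on Kohnen's plus space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loke and Savin computed a Hecke algebra of the double cover of
$\SL_2(\bbQ_2)$ and used it to match the eigenforms in Kohnen's plus
space with automorphic representations. We derive both results from
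Gaussian elimination and one formula for the translation by $1/4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the metaplectic double cover of $\SL_2(\bbQ_2)$, and let
$K_0\subset G$ be the inverse image of the $2$-adic closure of
$\Gamma_0(4)$. A genuine central character $\gamma$ extends naturally
to $K_0$ and defines a Hecke algebra $H(\gamma)$. Loke and Savin
\cite[Theorem 6]{LS} proved that $H(\gamma)$ has generators $T_w$,
$U_1$ and defining relations
\[
(T_w-2)(T_w+1)=0,\qquad U_1^2=1 .
\]
They call a representation $\gamma$-unramified if $T_w$ has the
eigenvalue $2$ on it. Their main theorem \cite[Theorem 25]{LS} matches
the Hecke eigenforms in Kohnen's plus space of weight $r/2$ with the
cuspidal representations $\pi=\otimes\pi_v$ for which
\begin{itemize}
\item $\pi_\infty$ is the discrete series of lowest weight $r/2$,
\item the components at odd primes are unramified,
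\item $\pi_2$ is $\gamma$-unramified,
\end{itemize}
and it reads off $\pi_2$ from the eigenvalue of Kohnen's operator
$\bfT_4^+$. We give short proofs of both theorems in full; they are
Theorems \ref{local} and \ref{global} below.

In Section \ref{S3} we determine $H(\gamma)$. The argument in \cite{LS}
lists eight kinds of double cosets, rules out six by computing a
commutator in the cover, and decomposes the others into single cosets.
Wood \cite{Wo} also lists the double cosets, and rules them out by a
fourth root of unity coming from the Weil representation; see \cite{TW}
and \cite{Ka} for other fields and groups. We need no list. Since
$\smat{0}{1/2}{-2}{0}$ normalizes $(K_0,\gamma)$, we may move the
largest entry of any matrix to a corner and use it as a pivot. Only one
case is left, and it is settled by a congruence between matrices in
which the sign in the cover plays no role. This is a local form of the
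classical fact that $1/2$ is an irregular cusp of $\Gamma_1(4)$.

In Section \ref{S4} we show, by a few lines of algebra, that one
eigenvalue determines an irreducible $\gamma$-unramified
representation. This replaces the Jacquet modules, principal series and
intertwining integral used for that purpose in \cite{LS}.

Sections \ref{S5} and \ref{S6} are global. The plus space is reached in
\cite{LS} through an explicit formula for $U_1$ and theorems of Niwa
\cite{Ni} and Kohnen \cite{Ko1} on its description as an eigenspace.
Baruch and Purkait \cite{BP} go through Kohnen's later operator
\cite{Ko2}, while Hiraga and Ikeda \cite{HI}, over any totally real
field, use an idempotent built from the Weil representation. Here the
formula for the translation by $1/4$ which proves the quadratic
relation also identifies the plus space, directly from its Fourier
coefficients.

Several ideas are borrowed. The double coset of the translation by
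$1/4$ is the one Kohnen uses in \cite{Ko2}, and viewing $K_0$ as a
principal congruence subgroup of level $2$ is as in \cite{Wo}. The
four-term sum in Proposition \ref{relations}(iii) is a conjugate of a
sum in \cite{LS}. The use of alternating words in Theorem \ref{local}
and the proof of Lemma \ref{T4} also follow \cite{LS}, but no result of
that paper is assumed. We quote only the background needed to state the
theorems: the construction of the cover, the adelic dictionary in
Section \ref{S5}, and the fact that $\bfT_4^+$ is an operator on the
plus space.

\section{The double cover} \label{S2}

Let $v$ be a place of $\bbQ$. As in \cite{Ge}, $G(\bbQ_v)$ is
$\SL_2(\bbQ_v)\times\{\pm1\}$ with the cocycle
\[
\sigma(g,g')=\bigl(\tau(gg')\tau(g),\,\tau(gg')\tau(g')\bigr)_v\,
s(g)s(g')s(gg').
\]
Here, for $g=\smat abcd$, we put $\tau(g)=c$ if $c\ne0$ and $\tau(g)=d$
otherwise. The sign $s(g)$ is the Hilbert symbol $(c,d)_v$ if $v$ is
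finite, $cd\neq0$ and $c$ has odd valuation, and is $1$ otherwise. Let
$x(a)$, $y(a)$, $h(t)$, $w(t)$ be the elements $(g,1)$ with $g$ equal to
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad
\begin{pmatrix}t&0\\0&1/t\end{pmatrix},\quad
\begin{pmatrix}0&t\\-1/t&0\end{pmatrix}
\]
respectively. We have $s=1$ on these matrices, and the cocycle gives
the usual relations: $x$ and $y$ are additive, and
\begin{gather*}
h(t)h(t')=(t,t')_v\,h(tt'),\qquad
h(t)w(1)=w(1)h(1/t)=(-1,t)_v\,w(t),\\
w(1)^2=h(-1),\qquad w(t)=x(t)y(-1/t)x(t).
\end{gather*}
As $\bbQ_v$ is divisible, additive lifts are unique. So $h(t)$ and
$w(t)$ conjugate $x(a)$ and $y(a)$ exactly as the matrices do. In
particular, conjugating the last relation by $w(t)$ gives
$w(t)=y(-1/t)x(t)y(-1/t)$. If $g$ lies over $\smat abcd$ and $d\ne0$,
Gaussian elimination gives
\begin{equation}\label{gauss}
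g=\pm\, x(b/d)\,h(1/d)\,y(c/d).
\end{equation}

For odd $p$ the pairs $(g,1)$ with $g\in\SL_2(\bbZ_p)$ form a subgroup
$K_p$, and a genuine representation with a non-zero $K_p$-fixed vector
is said to be unramified.

Now let $G=G(\bbQ_2)$. The pairs $(g,1)$ with $g\in\SL_2(\bbZ_2)$ and
$g\equiv\smat1*01 \pmod 4$ form a subgroup $K_1$
\cite[Proposition 2.14]{Ge}. The element $h(-1)$ is central of order
$4$, and $K_0=\langle h(-1)\rangle\times K_1$ is the inverse image of
the group of integral matrices with $c\in4\bbZ_2$. Fix $\iota=\pm i$,
and let $\gamma$ be the character of $K_0$ with kernel $K_1$ and
$\gamma(h(-1))=\iota$. Put
\[
\zeta=\frac{1+\iota}{\sqrt2},\qquad h=h(2),\qquad u=w(1/2),
\]
so that $\zeta^2=\iota$. Since $(2,2)_2=(-1,2)_2=1$, the relations
above give $hu=w(1)$, $uh=w(1/4)$, $uh(t)u^{-1}=h(1/t)$ and
\begin{equation}\label{uh}
uhu^{-1}=h^{-1},\quad u^2=(uh)^2=h(-1),\quad uh=y(-4)\,x(1/4)\,y(-4).
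\end{equation}
By \eqref{gauss}, $K_1=x(\bbZ_2)\,h(1+4\bbZ_2)\,y(4\bbZ_2)$.
Conjugation by $u$ exchanges the outer factors and preserves the middle
one. Thus $u$ normalizes $K_1$ and $K_0$ and fixes $\gamma$.

\section{Hecke algebra at $p=2$} \label{S3}

Let $C$ be the convolution algebra of locally constant functions of
compact support on $G$, where $K_0$ has volume $1$. Elements of $G$
multiply $C$ on both sides as point masses. Let $e\in C$ be the
idempotent equal to $\bar\gamma$ on $K_0$ and to $0$ elsewhere. The
Hecke algebra is $H(\gamma)=eCe$, with unit $1=e$. It is spanned by the
elements
\[
[g]=ege\qquad(g\in G),
\]
and $[g]$ vanishes outside $K_0gK_0$. Note that $u$ commutes with $e$.
For $k,k'\in K_0$ we have
\[
[kgk']=\gamma(kk')[g],\qquad [ug]=[u][g],\qquad [gu]=[g][u].
\]

\begin{lemma}\label{key}
Let $g=x(a)h(t)y(b)$ with $a\in\frac12\bbZ_2$, $0\ne t\in\bbZ_2$ and
$b\in2\bbZ_2$. If $[g]\ne0$, then $a\in\bbZ_2$ and $b\in4\bbZ_2$.
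\end{lemma}

\begin{proof}
The elements $k=x(a)y(4)x(-a)$ and $k'=y(-b)x(1)y(b)$ lie over
\[
\begin{pmatrix}1+4a&-4a^2\\4&1-4a\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1+b&1\\-b^2&1-b\end{pmatrix},
\]
so they are in $K_0$. From $kg=g\,y(4t^2)$ and $gk'=x(t^2)g$ we get
$\gamma(k)[g]=[g]=\gamma(k')[g]$. Hence $k,k'\in K_1$, and their
diagonal entries are $1$ modulo $4$.
\end{proof}

\begin{prop}\label{span}
The elements $[h^n]$ and $[h^nu]$, $n\in\bbZ$, span $H(\gamma)$ and
have pairwise disjoint supports.
\end{prop}

\begin{proof}
For $g$ over $\smat abcd$ put $m(g)=\smat{a}{2b}{c/2}{d}$. Then $m$ is
a homomorphism to $\SL_2(\bbQ_2)$ and $m(u)=\smat{0}{1}{-1}{0}$.
Multiplying $g$ by powers of $u$ on both sides, we can arrange that $d$
is an entry of $m(g)$ of largest absolute value. Then $|d|\geq1$, and
Lemma \ref{key} applies to \eqref{gauss}. It shows that $[g]$ is a
multiple of $[h(1/d)]$, hence of some $[h^n]$. So the elements
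$[u^ih^nu^j]$ span $H(\gamma)$, and \eqref{uh} gives the first
assertion.

The matrices in $m(K_0)$ are congruent to $1$ modulo $2$. Therefore the
largest absolute value of an entry of $m(g)$, and the positions where
it occurs, depend only on $K_0gK_0$. These data distinguish all the
$h^n$ and $h^nu$.
\end{proof}

We set
\[
T_1=4[h],\qquad U_1=\bar\zeta\,[u],\qquad
T_w=\frac{T_1U_1}{\sqrt2},\qquad R=\frac{U_1T_1}{\sqrt2}.
\]
By \eqref{uh} we have $U_1^2=1$ and $U_1[h^n]U_1=[h^{-n}]$. In
particular $T_w=U_1RU_1$.

\begin{prop}\label{relations}
The following identities hold.
\begin{enumerate}[(i)]
\item $T_1=\sum_{j=0}^3x(j)he$, and $[h]^n=[h^n]$ for $n\geq0$.
\item $[x(\pm1/4)]=\frac{1\pm\iota}{4}R$ and $[x(\pm1/2)]=0$.
\item $R^2=R+2$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{gauss}, each $k\in K_0$ is $x(a)b$ with $a\in\bbZ_2$ and
$b=\pm h(t)y(c)\in K_0$. As $h^{-1}bh=\pm h(t)y(4c)$, we have
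$\bar\gamma(k)khe=x(a)he$, which depends only on $a$ modulo $4$.
Averaging over $k$ gives the first formula. The second follows by
induction, because $[h^n][h]=\frac14\sum_j[h^nx(j)h]=[h^{n+1}]$.

(ii) By \eqref{uh}, $[x(1/4)]=[uh]=\frac{1+\iota}{4}R$ and
$[x(-1/4)]=[(uh)^{-1}]=\iota^{-1}[uh]$. Lemma \ref{key} gives
$[x(\pm1/2)]=0$.

(iii) By (i) and (ii),
\[
R^2=2[h^{-1}]\,T_1=2\sum_{j=0}^3[h^{-1}x(j)h]
=2\sum_{j=0}^3[x(j/4)]=2+R. \qedhere
\]
\end{proof}

By (i), $T_1$ takes the value $1$ at $h$. Also $U_1$ takes the value
$\bar\zeta$ at $u$, and so $T_w$ takes the value $\bar\zeta/\sqrt2$ at
$w(1)$. Each is supported on one double coset, so they are the
functions bearing these names in \cite{LS}.

\begin{thm}\label{local}
The algebra $H(\gamma)$ has a presentation with generators $T_w$, $U_1$
and relations $(T_w-2)(T_w+1)=0$, $U_1^2=1$.
\end{thm}

\begin{proof}
The relations hold, since $T_w$ is conjugate to $R$. The abstract
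algebra they define is spanned by the words
\[
(T_wU_1)^nU_1^{j}\quad(n\geq0),\qquad
(U_1T_w)^nU_1^{j}\quad(n\geq1),\qquad j=0,1 .
\]
By Proposition \ref{relations}(i), their images in $H(\gamma)$ are
multiples of $[h^nu^j]$ and $[h^{-n}u^j]$ respectively. The images are
non-zero, because the relations make both generators invertible. By
Proposition \ref{span} they form a basis.
\end{proof}

This is also the presentation of the Iwahori--Hecke algebra of
$\PGL_2(\bbQ_2)$ \cite{IM}, so the two algebras are isomorphic.

\section{Unramified representations at $p=2$} \label{S4}

Let $V$ be a smooth representation of $G$. A non-zero $v\in eV$ with
$T_wv=2v$ is a {\it $\gamma$-spherical} vector, and $V$ is {\it
$\gamma$-unramified} if it has one. Put
\[
F=\frac{R+1}{3},\qquad Z=\frac{T_1}{2}+\Bigl(\frac{T_1}{2}\Bigr)^{-1}.
\]
The idempotent $F$ projects onto the $2$-eigenspace of $R$. Thus the
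$\gamma$-spherical vectors are the non-zero elements of $U_1FV$.

\begin{prop}\label{line}
The element $Z$ is central in $H(\gamma)$. If $V$ is irreducible,
admissible and $\gamma$-unramified, then $FV$ is a line, and the
eigenvalue of $Z$ on this line determines $V$.
\end{prop}

\begin{proof}
As $T_1=\sqrt2\,U_1R$ and $2R^{-1}=R-1$, we have
\[
\sqrt2\,Z=U_1(R-\tfrac12)+(R-\tfrac12)U_1 .
\]
The generators $U_1$ and $R-\frac12$ have scalar squares, so both
commute with $Z$. The same formula gives $\sqrt2\,ZF=3FU_1F$. Since
$H(\gamma)$ is generated by the idempotent $F$ and the involution
$U_1$, the algebra $FCF=FH(\gamma)F$ is generated by $FU_1F$. Hence
$FCF=\bbC[Z]F$.

Choose $v\neq0$ in $FV$ with $Zv=\lambda v$. Then $V=Cv$, and so
$FV=FCFv=\bbC v$. By irreducibility, $f\in C$ kills $v$ if and only if
$FCfF$ does, a condition depending only on $\lambda$. Thus $\lambda$
determines $V\cong C/\mathrm{Ann}(v)$.
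\end{proof}

\section{Automorphic forms} \label{S5}

Let $r=2\kappa+1$ with $\kappa$ a positive integer, and take
$\iota=-i^r$. Write $S_{r/2}(4)$ for the space of cusp forms of weight
$r/2$ on $\Gamma_0(4)$. The product of the local cocycles defines the
double cover $G(\bbA)$ of $\SL_2(\bbA)$, in which $\SL_2(\bbQ)$ is
embedded by $g\mapsto(g,\prod_vs(g_v))$.

Let $L$ be the genuine cuspidal part of
$L^2(\SL_2(\bbQ)\backslash G(\bbA))$. By a cuspidal representation we
mean an irreducible closed invariant subspace of $L$. Let $\calA$ be
the space of smooth vectors in $L$ which are fixed by $K_p$ for all odd
$p$ and are lowest weight vectors of weight $r/2$ for $G(\bbR)$. The
group $G$ acts on $\calA$ and preserves the inner product. For
$\varphi\in\calA$ and $z=\xi+i\eta$ in the upper half plane, put
\[
(Q\varphi)(z)=\eta^{-r/4}\,
\varphi\bigl(x(\xi)_\infty\,h(\sqrt\eta\,)_\infty\bigr).
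\]
The map $Q$ is injective, by strong approximation and the Iwasawa
decomposition of $G(\bbR)$. We use the following standard dictionary;
see \cite{Ge}, in particular Proposition 3.1, and \cite{Wa}.

\begin{enumerate}[(A)]
\item $Q$ maps $e\calA$ onto $S_{r/2}(4)$. For odd $p$ it carries the
Hecke operator of $K_ph(p)K_p$ to a non-zero multiple of the classical
operator $\bfT_{p^2}$.
\item $L$ is a Hilbert sum, with finite multiplicities, of cuspidal
representations. Each is a restricted tensor product $\otimes\pi_v$ of
irreducible admissible representations.
\item $\pi_\infty$ has a lowest weight vector of weight $r/2$ exactly
when it is the discrete series of that lowest weight, and the vector is
unique up to a scalar. For odd $p$, an unramified $\pi_p$ has a single
$K_p$-fixed line, and the Hecke eigenvalue on it determines $\pi_p$.
\end{enumerate}

We let $H(\gamma)$ act on $S_{r/2}(4)$ through $Q$, and write
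$q=\exp(2\pi iz)$.

\begin{lemma}\label{fourier}
If $\varphi\in e\calA$ and $Q\varphi=\sum a_nq^n$, then
\[
Q(x(1/4)\varphi)=\sum\iota^{(-1)^\kappa n}a_nq^n,\qquad
Q(T_1\varphi)=2^{2-r/2}\sum a_{4n}q^n .
\]
\end{lemma}

\begin{proof}
Let $\psi\in\calA$, and let $b$ stand for $h(2)$ or for $x(a)$ with
$a\in\bbZ[\frac12]$. Then $\prod_vb_v$ lies in $\SL_2(\bbQ)$ and
$b_p\in K_p$ for odd $p$. So
$\psi(g_\infty b_2)=\psi(b_\infty^{-1}g_\infty)$, which means that
\[
Q(x(a)\psi)(z)=(Q\psi)(z-a),\qquad Q(h\psi)(z)=2^{-r/2}(Q\psi)(z/4).
\]
Now use $i^{-1}=\iota^{(-1)^\kappa}$ and Proposition
\ref{relations}(i).
\end{proof}

\section{Kohnen's plus space} \label{S6}

The plus space $S^+_{r/2}(4)$ is the space of $f=\sum a_nq^n$ in
$S_{r/2}(4)$ with $a_n=0$ unless $(-1)^\kappa n\equiv0,1\pmod4$. Kohnen
\cite{Ko1} equips it with the endomorphism
\[
\bfT_4^+f=\sum_{(-1)^\kappa n\equiv0,1\ (4)}
\Bigl(a_{4n}+\Bigl(\frac{(-1)^\kappa n}{2}\Bigr)2^{\kappa-1}a_n
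+2^{r-2}a_{n/4}\Bigr)q^n ,
\]
where the Kronecker symbol is $0$ for even $n$, and $a_{n/4}=0$ if
$4\nmid n$. A {\it Hecke eigenform} is a common eigenvector of
$\bfT_4^+$ and the $\bfT_{p^2}$ for odd $p$, taken up to a scalar.

\begin{prop}\label{plus}
We have $S^+_{r/2}(4)=Q(F\calA)$.
\end{prop}

\begin{proof}
Let $X$ be the unitary operator $x(1/4)$ on $\calA$, and put
$D=(X-1)(X-\iota)$. Let $\varphi\in e\calA$. By Lemma \ref{fourier},
$Q\varphi$ is in the plus space if and only if $D\varphi=0$. Now
\[
D^*D=4-2(1-\iota)X-2(1+\iota)X^{-1}-\iota X^2+\iota X^{-2},
\]
so Proposition \ref{relations}(ii) gives
\[
eD^*De=4-2R=6(1-F).
\]
Thus $D\varphi=0$ implies $F\varphi=\varphi$. The converse follows from
$\|D\varphi\|^2=6\langle(1-F)\varphi,\varphi\rangle$.
\end{proof}

\begin{lemma}\label{T4}
On $S^+_{r/2}(4)$ we have $Z=2^{1-r/2}\,\bfT_4^+$.
\end{lemma}

\begin{proof}
We have $T_1Z=\frac12T_1^2+2$. By Lemma \ref{fourier}, both $T_1Zf$ and
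$2^{1-r/2}T_1\bfT_4^+f$ therefore have $n$-th coefficient
$2^{3-r}a_{16n}+2a_n$. Cancel the invertible operator $T_1$.
\end{proof}

We have arrived at the main theorem.

\begin{thm}\label{global}
Sending $f$ to the representation generated by $Q^{-1}f$ is a bijection
from the Hecke eigenforms in $S^+_{r/2}(4)$ onto the cuspidal
representations $\pi=\otimes\pi_v$ with these properties:
\begin{enumerate}[(i)]
\item $\pi_\infty$ is the discrete series of lowest weight $r/2$;
\item $\pi_p$ is unramified whenever $p$ is odd;
\item $\pi_2$ is $\gamma$-unramified, for $\gamma(h(-1))=-i^r$.
\end{enumerate}
If $\bfT_4^+f=\lambda_2f$, then $Z$ acts on the $\gamma$-spherical
vectors of $\pi_2$ by $2^{1-r/2}\lambda_2$, and this number determines
$\pi_2$.
\end{thm}

\begin{proof}
By (A), Proposition \ref{plus} and Lemma \ref{T4}, Hecke eigenforms
correspond under $Q$ to common eigenvectors in $F\calA$ of $Z$ and the
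Hecke operators at odd primes.

Let $\pi$ be a cuspidal representation. By (B), (C) and Proposition
\ref{line}, $\pi\cap F\calA$ is a line if (i)--(iii) hold, and is zero
otherwise. This line is stable under our operators. So it is spanned by
a common eigenvector $v_\pi$, which generates $\pi$ and whose
eigenvalues determine $\pi$ up to isomorphism.

Conversely, let $\varphi\in F\calA$ be a common eigenvector. Its
projections to the summands of $L$ lie in $F\calA$ and have the same
eigenvalues. Hence $\varphi$ lies in a single isotypic component
$\pi\otimes\bbC^m$, where $\pi$ satisfies (i)--(iii), and
$\varphi=v_\pi\otimes c$ for some $c\in\bbC^m$. It therefore generates
the irreducible subspace $\pi\otimes c$. This proves the bijection.

Finally, $Z$ acts on $F\pi_2$ by $2^{1-r/2}\lambda_2$. Being central,
it acts on $U_1F\pi_2$ by the same scalar, which determines $\pi_2$ by
Proposition \ref{line}.
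\end{proof}

\subsection*{Remark}
The proof does not use multiplicity one, which serves only to compare
conventions. By \cite[Theorem 1]{Ko1} the plus space is isomorphic to
$S_{r-1}(\SL_2(\bbZ))$ as a Hecke module, so the joint eigenspaces of
the $\bfT_{p^2}$, $p$ odd, are already lines. The theorem thus reads
the same if $\bfT_4^+$ is omitted from the definition of an eigenform,
or if representations are counted up to isomorphism. The bijection is
that of \cite{LS}, where $\pi$ is generated by $U_1Q^{-1}f$.

\end{document}
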